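# The Price of Thompson Sampling on Matroids: A Sharp Constant via Adaptive Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bayesian semi-bandits with independent arms, in which the algorithm plays a basis of a matroid in each round. A *mistake* is a play of an arm outside the best basis. When one arm is played per round, Thompson Sampling is known to make at most twice as many mistakes as any other algorithm, in expectation. No such guarantee appears to be known for several plays per round.

We show that the factor 2 fails for matroids, and identify the constant that replaces it: $c^*=2/(1-e^{-2})\approx 2.313$. Thompson Sampling is $c^*$-competitive up to a second-order term, which is negligible when no single suboptimal arm takes up a constant fraction of the time horizon. A matching lower bound holds in the same regime. Without any restriction on the instance, we prove that Thompson Sampling is $2.88$-competitive. The main tool is a correlation inequality for adaptive queries to independent weights on a matroid.

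## 1 Introduction

Consider a platform that repeatedly selects several items of unknown quality: $r$ products out of a catalog, or the links of a spanning tree. It observes feedback on the selected items only. If the platform has a Bayesian prior and knows the time horizon, it can in principle compute an optimal policy by dynamic programming, over a state space exponential in the number of items. Thompson Sampling [15] is a far simpler alternative: draw the qualities from the posterior, and select the best feasible set for this draw. It uses neither the horizon nor any forecast of how informative future feedback will be. How much does this simplicity cost?

Regret bounds do not answer this question, since they compare the algorithm to an oracle that knows the qualities. Guha and Munagala [3] proposed comparing it to the *optimal policy for the same prior and horizon*, with the expected number of mistakes as the objective. For one play per round and independent arms, they conjectured that Thompson Sampling loses at most a factor of 2. They proved this for two arms, where the factor is tight. Sellke and Valiant [12] recently proved the conjecture for any number of arms.

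**Our scope.** We study the same question when the feasible sets are the bases of a matroid. This includes bandits with multiple plays [1], where any $r$ arms may be chosen. To our knowledge, it was open whether the factor 2 persists, and even whether the ratio is bounded independently of $r$. We allow arbitrary independent priors and arbitrary feedback from each arm, as in [12].

**Our results: upper bounds.** Let $L_T^{\mathrm{TS}}$ and $L_T^*$ be the expected numbers of mistakes in $T$ rounds for Thompson Sampling and for the optimal policy. Let $N_i$ be the number of times Thompson Sampling plays arm $i$. We prove that on every instance
$$
L_T^{\mathrm{TS}}\;\le\; c^*\,L_T^*+\frac{c^*}{2T}\;\mathbb E\Big[\sum_{\text{suboptimal } i}N_i^2\Big],
\qquad c^*=\frac{2}{1-e^{-2}} .
$$
If each suboptimal arm is played $o(T)$ times, the last term is $o(L_T^{\mathrm{TS}})$, and the ratio is at most $c^*+o(1)$. We also prove that $L_T^{\mathrm{TS}}\le 2.88\,L_T^*$ for every matroid, prior and horizon.

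**Our results: lower bound.** We construct instances in which the second-order term is negligible and the ratio tends to $c^*$. Thus the factor 2 does not extend to matroids, and the coefficient $c^*$ above is the best possible. The construction uses a laminar matroid, and works even when the rewards of each arm are i.i.d. and arms are ranked by their means.

The extra loss has a simple cause. When the best basis is very uncertain, some of the $r$ slots will produce mistakes however they are filled. A planner can pool these slots to resolve one source of uncertainty at a time, whereas Thompson Sampling works on all sources in parallel. In our instance, the planner's mistake rate decays as $e^{-2t/T}$, while that of Thompson Sampling stays constant until the end.

**Our techniques.** The proof in [12] converts one free observation into one saved round, by an exchange argument inside the Bellman recursion. With several plays per round, a free observation saves only part of a round. We therefore avoid the recursion. We run both algorithms on the same feedback, and compare round $t$ of Thompson Sampling with round $s$ of the competitor, for *all* pairs $(t,s)$. The constant $c^*$ arises from averaging over $s$ with exponential weights.

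From the viewpoint of Thompson Sampling at time $t$, the competitor is a procedure that adaptively queries arms. Our main technical result bounds how strongly such a procedure can correlate its choices with the best basis. Its proof resamples the queried arms one at a time, as in the decision-tree inequality of O'Donnell, Saks, Schramm and Servedio [8]. Mixing two independent copies of the arms along the set of observed arms is also the key step in [12]. We control each resampling step with the FKG inequality, applied to the event that an arm is optimal. Sellke and Slivkins [11] used FKG in this way to analyze the incentives of Thompson Sampling.

**Further discussion.** Matroid bandits were introduced in [6], and asymptotically optimal regret bounds appear in [14]. Thompson Sampling is asymptotically regret-optimal for multiple plays [5], and has regret guarantees for general semi-bandits [9, 16]. These results do not give a multiplicative comparison with the optimal policy at a finite horizon. Our lower bound builds on a phenomenon from non-clairvoyant scheduling, where round-robin loses a factor of 2 against sequential processing [7].

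**Open questions.** We determine the competitive ratio exactly only when the second-order term is negligible. Over all instances, our results place it between $c^*$ and $2.88$, and we do not close this gap. We also do not know whether the ratio is exactly 2 for uniform matroids.

**Map of the paper.** Section 3 proves the correlation inequality. The upper bounds are in Section 4, the lower bound is in Section 5, and extensions are in Section 6. Appendix A adapts the lower bound to i.i.d. rewards.

## 2 Preliminaries

**Problem formulation.** There are $T$ rounds, $K$ arms, and a matroid of rank $r$ on $[K]$. Each arm $i$ has hidden data
$$X_i=(S_i;\;O_{i,1},O_{i,2},\ldots),$$
where $S_i\in\mathbb R$ is its *score* and $O_{i,k}$ is the observation revealed on its $k$-th play. Observations take values in a standard Borel space. The variables $X_1,\dots,X_K$ are independent, with known distributions. Within one arm, the dependence is arbitrary. In the usual stochastic model, the observations are conditionally i.i.d. rewards and $S_i$ is their mean.

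Write $j\succ i$ if $S_j>S_i$, or if $S_j=S_i$ and $j<i$. The *best basis* is the output of the greedy algorithm:
$$
B(X)=\big\{\,i:\ i\notin\operatorname{span}\{j: j\succ i\}\,\big\}.
$$
It maximizes the total score. We write $B^*=B(X)$ and $Z_i=\mathbf 1\{i\in B^*\}$.

In each round $s$, a policy $\pi$ chooses a basis $B_s$, using its past observations and an independent random seed. It then receives the next observation of each arm in $B_s$. Its expected number of mistakes is
$$
L_T^\pi=\mathbb E\sum_{s=1}^T|B_s\setminus B^*|,
\qquad\text{and we set}\qquad L_T^*=\inf_\pi L_T^\pi .
$$
Since bases have equal size, $|B_s\setminus B^*|=|B^*\setminus B_s|$.

**Thompson Sampling.** Let $\mathcal F_{t-1}$ be the history before round $t$. The algorithm plays $A_t=B(X')$, where $X'$ is a fresh draw from the posterior given $\mathcal F_{t-1}$. Actions depend only on past observations and private randomness, so the likelihood factorizes over arms. Hence the arms remain independent given $\mathcal F_{t-1}$.

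**Conventions.** $N_i(t)$ is the number of plays of arm $i$ by Thompson Sampling in the first $t$ rounds, and $N_i=N_i(T)$. The corresponding count for a competing policy is $n_i(s)$. If $L_T^{\mathrm{TS}}>0$, we define the *concentration* of the instance as
$$
\delta=\frac{\mathbb E\sum_{i\notin B^*}N_i^2}{T\cdot L_T^{\mathrm{TS}}}\in[0,1].
$$
In words, $\delta$ is the fraction of the horizon spent on the offending arm, averaged over the mistakes of Thompson Sampling.

**Tools.** We use the Harris–FKG inequality [4, 2] in the following form. Let $f,g$ be bounded functions of independent real random variables, with $f$ non-increasing and $g$ non-decreasing in each coordinate. Then $\mathbb E[fg]\le\mathbb E[f]\,\mathbb E[g]$.

We also need two standard properties of the greedy basis.

**Lemma 2.1.**

(a) $\mathbf 1\{i\in B(X)\}$ is non-decreasing in $S_i$ and non-increasing in $S_j$ for each $j\ne i$.

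(b) Fix the data of all arms except $i$. Then $B(X)$ is determined by whether it contains $i$. If both cases occur, the two bases are $C\cup\{i\}$ and $C\cup\{j\}$, for some set $C$ and some arm $j\neq i$.

*Proof.* Part (a) is immediate from the definition of $B(X)$. For part (b), raise $S_i$. By part (a), arm $i$ cannot leave the basis and no other arm can enter it. The size of the basis is fixed. So either nothing changes, or arm $i$ enters and exactly one arm leaves. ∎

## 3 A Correlation Inequality for Adaptive Queries

This section does not involve bandits. A *query procedure* repeatedly selects a new arm $i$ and learns all of $X_i$. It chooses the next arm, or stops, based on the values learned so far and an independent seed. Let $P$ be the final set of queried arms. The *transcript* $\mathcal H$ consists of the seed, the sequence of queried arms, and their values. Let $p_i=\Pr[i\in B^*]$.

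A non-adaptive procedure satisfies $\mathbb E\sum_{i\in P}(Z_i-p_i)=0$. An adaptive one can do better, because poor results on some arms indicate that others are optimal. We show that this advantage is paid for by unsuccessful queries.

**Theorem 3.1.** *Fix a query procedure. Let $\theta_1,\dots,\theta_K\in[0,1]$ be functions of the transcript, with $\theta_i=1$ for all $i\in P$. Then*
$$
\mathbb E\sum_{i\in[K]}\theta_i\,(Z_i-p_i)\;\le\;\mathbb E\sum_{i\in P}p_i\,(1-Z_i). \tag{3.1}
$$

**Remark 3.2.** The inequality is tight. Take $r=1$, one arm with score $0$, and another whose score is $+1$ with probability $p$ and $-1$ otherwise. Query the random arm, and query the other arm only if the result is $-1$. With $\theta_i=\mathbf 1\{i\in P\}$, both sides equal $p(1-p)$.

### 3.1 Proof

Let $X'$ be an independent copy of $X$. Let $P_\tau$ be the set of arms queried in the first $\tau$ steps, $U_\tau$ its complement, and $\mathcal H_\tau$ the transcript of these steps. Nothing changes after the procedure stops, so $P=P_K$. Define the hybrid
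$$
Y^\tau_i=\begin{cases}X_i' & \text{if } i\in P_\tau,\\ X_i&\text{if } i\in U_\tau.\end{cases}
$$
Given $\mathcal H_\tau$, the variables $(X_i)_{i\in U_\tau}$ and $(X'_i)_{i\in[K]}$ are independent and have their prior distributions. In particular,
$$
\text{given $\mathcal H_\tau$, the vector $Y^\tau$ has the prior distribution of $X$.}\tag{3.2}
$$
We track the potential
$$
D_\tau=\big|\,\big(B(Y^\tau)\setminus B(X)\big)\cap U_\tau\,\big|,\qquad D_0=0.
$$

**Lemma 3.3.** *On the event that the procedure queries arm $i$ at step $\tau$,*
$$
\mathbb E\,[\,D_\tau-D_{\tau-1}\mid\mathcal H_{\tau-1}]\;\le\;p_i\cdot\Pr[\,i\notin B^*\mid\mathcal H_{\tau-1}].
$$

*Proof.* Condition on $\mathcal H_{\tau-1}$, which determines $i$ and $U_\tau=U_{\tau-1}\setminus\{i\}$. We have $D_\tau-D_{\tau-1}\le\Delta$, where
$$
\Delta=\big|(B(Y^\tau)\setminus B(X))\cap U_\tau\big|-\big|(B(Y^{\tau-1})\setminus B(X))\cap U_\tau\big| .
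$$

Condition further on $(X'_j)_{j\in P_{\tau-1}}$ and $(X_j)_{j\in U_\tau}$. Then $\Delta$ depends only on the i.i.d. pair $a=X_i$ and $a'=X_i'$. Define
$$
\chi(a)=\mathbf 1\{i\in B(X)\},\qquad \psi(a)=\mathbf 1\{i\in B(Y^{\tau-1})\},
$$
and let $x$ and $y$ be the respective means over $a$. The hybrid $Y^\tau$ is obtained from $Y^{\tau-1}$ by replacing $a$ with $a'$, so $\mathbf 1\{i\in B(Y^\tau)\}=\psi(a')$. We claim that
$$
\mathbb E_{a,a'}[\Delta]\le y\,(1-x).\tag{3.3}
$$

If $\psi$ is constant, then $\Delta=0$ by Lemma 2.1(b). Otherwise, the same lemma gives a set $C$ and an arm $j\ne i$ such that the hybrid's basis is $C\cup\{i\}$ when $\psi=1$, and $C\cup\{j\}$ when $\psi=0$. Therefore
$$
\Delta=h(a)\,\big(\psi(a)-\psi(a')\big),\qquad\text{where } h(a)=\mathbf 1\{j\in U_\tau \text{ and } j\notin B(X)\}.
$$
Now apply Lemma 2.1(b) to $X$. The basis $B(X)$ is a function of $\chi(a)$, and switching $\chi$ from $0$ to $1$ cannot bring arm $j$ into it. So $h=h_0+h_1\chi$ for some constants $h_0,h_1\in\{0,1\}$. It follows that
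$$
\mathbb E_{a,a'}[\Delta]=h_1\big(\mathbb E_a[\chi(a)\psi(a)]-xy\big)\le y-xy,
$$
which proves (3.3).

Next, we average over the unqueried arms. By Lemma 2.1(a), both $x$ and $y$ are non-increasing functions of the independent scores $(S_j)_{j\in U_\tau}$. By the FKG inequality, the average of $y(1-x)$ over these scores is at most the product of the averages of $y$ and $1-x$.

The average of $1-x$ is $\Pr[i\notin B^*\mid\mathcal H_{\tau-1}]$, which does not depend on $X'$. Finally, we average the other factor over $(X'_j)_{j\in P_{\tau-1}}$. This gives $\Pr[i\in B(Y^{\tau-1})\mid\mathcal H_{\tau-1}]$, which equals $p_i$ by (3.2). ∎

*Proof of Theorem 3.1.* Summing Lemma 3.3 over the steps shows that $\mathbb E[D_K]$ is at most the right-hand side of (3.1).

Write $Y=Y^K$. By (3.2), $\mathbb E[\theta_ip_i]=\mathbb E[\theta_i\mathbf 1\{i\in B(Y)\}]$. So the left-hand side of (3.1) is the expectation of
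$$
\sum_i\theta_i\big(\mathbf 1\{i\in B(X)\}-\mathbf 1\{i\in B(Y)\}\big)
=\sum_i(1-\theta_i)\big(\mathbf 1\{i\in B(Y)\}-\mathbf 1\{i\in B(X)\}\big).
$$
The equality holds because $|B(X)|=|B(Y)|$. The factor $1-\theta_i$ lies in $[0,1]$ and vanishes on $P$, so the last sum is at most $D_K$. ∎

## 4 Upper Bounds on Mistakes

The following results hold for every matroid, every independent prior and every horizon $T$.

**Theorem 4.1.** *With $c^*=2/(1-e^{-2})$,*
$$
L_T^{\mathrm{TS}}\;\le\;c^*L_T^*+\frac{c^*}{2T}\,\mathbb E\sum_{i\notin B^*}N_i^2 .
$$
*In particular, if the concentration satisfies $\delta<2/c^*$, then*
$$
L_T^{\mathrm{TS}}\le\frac{c^*}{1-c^*\delta/2}\;L_T^*.
$$

**Theorem 4.2.** $L_T^{\mathrm{TS}}\le 2.88\,L_T^*$.

**Remark 4.3.** Small concentration does not require few mistakes. The mistakes may be a constant fraction of all plays, provided that they are spread over many arms. This is the situation in our lower bound.

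### 4.1 Charging mistakes to the competitor

Fix a policy $\pi$. Run $\pi$ and Thompson Sampling on the same data $X$, with independent seeds. Let $B_s$ be the basis played by $\pi$ in round $s$, and write
$$u_s=|B_s\setminus B^*|=|B^*\setminus B_s|.$$
Fix weights $w_1,\dots,w_T\ge0$ that sum to $1$, and let $W_s=\sum_{s'>s}w_{s'}$.

For a pair of rounds $(t,s)$, we say that $\pi$ is *ahead* on arm $i$ if $n_i(s-1)>N_i(t-1)$. We use numbers $\theta_i^{t,s}\in[0,1]$, each a function of $N_i(t-1)$ and $B_1,\dots,B_s$, subject to two rules:

- if $\pi$ is ahead on arm $i$, then $\theta_i^{t,s}=1$;
- if $\pi$ is not ahead on arm $i$ and $i\notin B_s$, then $\theta_i^{t,s}=0$.

In the remaining case, when $\pi$ is not ahead but plays arm $i$ in round $s$, we are free to choose the value. Define the *charge* of arm $i$ as
$$
C_i=\begin{cases}
\displaystyle\sum_{t:\,i\in A_t}\ \sum_{s=1}^T w_s\big(\theta_i^{t,s}+\mathbf 1\{\pi\text{ is ahead on $i$ at }(t,s)\}\big)&\text{if } i\notin B^*,\\[3ex]
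\displaystyle\sum_{t:\,i\notin A_t}\ \sum_{s=1}^T w_s\big(1-\theta_i^{t,s}\big)&\text{if } i\in B^*.
\end{cases}
$$

**Lemma 4.4.** $L_T^{\mathrm{TS}}\le\mathbb E\sum_iC_i$.

*Proof.* Fix $(t,s)$ and condition on $\mathcal F_{t-1}$. The arms are independent under the posterior, and the seed of $\pi$ is independent of them. Let $p_i=\Pr[i\in B^*\mid\mathcal F_{t-1}]$.

Define a query procedure that simulates the first $s-1$ rounds of $\pi$. The first $N_i(t-1)$ observations of each arm $i$ are already known. When the simulation first needs a later observation of arm $i$, the procedure queries this arm. Several queries in one round are made in the order of their indices.

The queried set $P$ consists exactly of the arms on which $\pi$ is ahead. The transcript determines $B_1,\dots,B_s$, and hence all the numbers $\theta_i=\theta_i^{t,s}$. So Theorem 3.1 applies to the posterior. We combine it with the identity
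$$
(1-p_i)Z_i=(1-\theta_i)(1-p_i)Z_i+\theta_i\,p_i(1-Z_i)+\theta_i(Z_i-p_i),
$$
and then average over $\mathcal F_{t-1}$. This gives
$$
\mathbb E\sum_i(1-p_i)Z_i\le\mathbb E\sum_i\Big[(1-\theta_i)(1-p_i)Z_i+\big(\theta_i+\mathbf 1\{i\in P\}\big)\,p_i(1-Z_i)\Big].
$$

Given $\mathcal F_{t-1}$, the basis $A_t$ is independent of $X$ and of the seed of $\pi$, and it contains arm $i$ with probability $p_i$. So we may replace $p_i$ by $\mathbf 1\{i\in A_t\}$ on both sides. The left-hand side becomes $\mathbb E|B^*\setminus A_t|$, the expected number of mistakes in round $t$. Multiply by $w_s$ and sum over $s$ and $t$. ∎

The remaining arguments are deterministic. Fix an arm $i\notin B^*$, and let $s_1<s_2<\dots$ be the rounds in which $\pi$ plays it. Over the rounds $t$ with $i\in A_t$, the count $N=N_i(t-1)$ takes each of the values $0,\dots,N_i-1$ once.

For a given $N$, the policy $\pi$ is ahead exactly when $s_{N+1}$ exists and $s>s_{N+1}$. These values of $s$ contribute $2W_{s_{N+1}}$ to the charge. The only other contributions come from the rounds $s=s_k$ with $k-1\le N$. Writing $\theta(s,N)$ for the freely chosen value, we obtain
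$$
C_i\le\sum_k\Big(2W_{s_k}+w_{s_k}\sum_{N=k-1}^{N_i-1}\theta(s_k,N)\Big)\qquad\text{for } i\notin B^*.\tag{4.1}
$$

For $i\in B^*$, both of our choices of $\theta$ will satisfy
$$
C_i\le T\sum_{s:\,i\notin B_s}w_s,
\qquad\text{and hence}\qquad\sum_{i\in B^*}C_i\le\sum_sT\,w_s\,u_s.\tag{4.2}
$$

### 4.2 The sharp constant

*Proof of Theorem 4.1.* Take $\theta(s,N)\equiv1$. Then $1-\theta_i^{t,s}$ is non-zero only when $i\notin B_s$, so (4.2) holds. The inner sum in (4.1) is at most $1+(N_i-k)_+$. Therefore
$$
\sum_iC_i\le\sum_s\big(2W_s+(T+1)w_s\big)\,u_s+\big(\max_sw_s\big)\sum_{i\notin B^*}\frac{N_i^2}{2}.\tag{4.3}
$$

We choose the weights so that the coefficient of $u_s$ does not depend on $s$. With the convention $0^0=1$, set
$$
\lambda=\frac{T-1}{T+1},\qquad c_T=\frac{2}{1-\lambda^T},\qquad w_s=\frac{c_T}{T+1}\,\lambda^{T-s}.
$$
Then $W_s=\frac{c_T}{2}(1-\lambda^{T-s})$. In particular $W_0=1$, so the weights sum to $1$. Moreover, $2W_s+(T+1)w_s=c_T$ for all $s$.

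Since $\ln\frac{T+1}{T-1}\ge\frac2T$, we have $\lambda^T\le e^{-2}$. So $c_T\le c^*$ and $\max_sw_s\le c^*/T$. Take expectations in (4.3), apply Lemma 4.4, and take the infimum over $\pi$. The second statement follows from the definition of $\delta$. ∎

### 4.3 A bound for all instances

The second-order term arises when $\pi$ plays an arm on which Thompson Sampling is far ahead. If $\pi$ started playing this arm late, then it skipped many rounds, and these skips are mistakes whenever the arm is optimal. We use the freedom in $\theta$ to move part of the charge onto them.

*Proof of Theorem 4.2.* Consider the increasing density
$$g(x)=\tfrac25\,(1+x+3x^2),\qquad x\in[0,1],$$
and let $w_s=\int_{(s-1)/T}^{s/T}g$. We will use the inequality
$$
\int_0^x g=x^2+\tfrac25\,x(1-x)^2\ge x^2.\tag{4.4}
$$

Fix arm $i$. Let $J_s$ be the total weight of the rounds before $s$ in which $\pi$ does not play it. For $s=s_k$, set $\theta(s,k-1)=1$ and
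$$
\theta(s,N)=\Big(1-\frac{J_s}{w_s\,(T-N)}\Big)_+\qquad\text{for } k\le N\le T-1.
$$

*Optimal arms.* Suppose $i\in B^*$, and let $J=\sum_{s:\,i\notin B_s}w_s$. Take a round $t$ with $i\notin A_t$, and let $N=N_i(t-1)$.

The rounds $s$ in which $\pi$ does not play arm $i$ contribute at most $J$ to $\sum_sw_s(1-\theta_i^{t,s})$. Among the other rounds, only $s_1,\dots,s_N$ can contribute, each at most $J/(T-N)$. The total is at most
$$\frac{JT}{T-N}\le \frac{JT}{T-N_i}.$$
There are exactly $T-N_i$ such rounds $t$, so (4.2) holds.

*Suboptimal arms.* Suppose $i\notin B^*$, and let $s=s_k$. Before round $s$, the policy $\pi$ has skipped this arm $\mu=s-k$ times. The weights are increasing, so (4.4) gives $J_s\ge\mu^2/T^2$. Substituting $v=T-N$, we have
$$
w_s\sum_{N=k-1}^{T-1}\theta(s,N)
=w_s+\sum_{v=1}^{T-s+\mu}\Big(w_s-\frac{J_s}{v}\Big)_+
\le(T-s+1)\,w_s+\sum_{v=1}^{\mu}\Big(w_s-\frac{J_s}{v}\Big)_+ .
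$$

The last sum is empty if $\mu=0$. Otherwise, its $v$-th term is at most $w_s$, and also at most $w_s^2v/(4J_s)$ by the AM–GM inequality. Use the second bound for $v<\mu$, and the average of the two bounds for $v=\mu$. The sum is then at most
$$
\frac{w_s}{2}+\frac{w_s^2\mu^2}{8J_s}\le\frac{w_s}{2}+\frac{(Tw_s)^2}{8}.
$$
Together with (4.1) and (4.2), this shows that $\sum_iC_i\le\sum_s\kappa_su_s$, where
$$
\kappa_s=2W_s+\big(2T-s+\tfrac32\big)w_s+\frac{(Tw_s)^2}{8}.
$$

*Bounding $\kappa_s$.* Let $a=(s-1)/T$, $b=s/T$ and $G(x)=\int_x^1g$. Let $\eta=T\int_a^b(x-a)\,g(x)\,dx$. Since $g$ is increasing, $\eta\ge w_s/2$. Direct integration gives
$$
T\int_a^b 2G=2W_s+2\eta,\qquad T\int_a^b(2-x)\,g(x)\,dx=(2T-s+1)\,w_s-\eta .
$$
Also, $(Tw_s)^2\le T\int_a^bg^2$ by Jensen's inequality. Hence $\kappa_s$ is at most the average over $[a,b]$ of
$$
f(x)=2G(x)+(2-x)\,g(x)+\frac{g(x)^2}{8}=2.82-0.36x+1.74x^2-1.88x^3+0.18x^4 .
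$$
For $x\in[0,1]$ we have $x^4\le x^3$, so
$$
\begin{aligned}
2.88-f(x)&\ge0.06+0.36x-1.74x^2+1.7x^3\\
&=(x-0.55)^2\,(1.7x+0.13)+(0.020675-0.01125x)\;>\;0.
\end{aligned}
$$
Thus $\kappa_s\le2.88$ for all $s$, and Lemma 4.4 completes the proof. ∎

## 5 Lower Bound

We show that $c^*$ cannot be improved, even among instances with small concentration.

**Theorem 5.1.** *For every $\varepsilon>0$, there is an instance on a laminar matroid and a horizon $T$ such that $\delta\le\varepsilon$ and*
$$L_T^{\mathrm{TS}}\ge(c^*-\varepsilon)\,L_T^*>0.$$
*One can also require that each arm has conditionally i.i.d. rewards in $[0,1]$, and that its score is its mean reward.*

**Corollary 5.2.** *Let $\mathrm{CR}(\delta_0)$ be the supremum of $L_T^{\mathrm{TS}}/L_T^*$ over all instances and horizons with concentration at most $\delta_0$. Then*
$$
\lim_{\delta_0\downarrow0}\mathrm{CR}(\delta_0)=\frac{2}{1-e^{-2}},
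\qquad\text{and}\qquad
\frac{2}{1-e^{-2}}\le\mathrm{CR}(\delta_0)\le2.88\quad\text{for all }\delta_0\in(0,1].
$$

The corollary is immediate from Theorems 4.1, 4.2 and 5.1. We prove the first statement of Theorem 5.1 here, and the statement on i.i.d. rewards in Appendix A.

*Proof of Theorem 5.1.* Fix a large $r$ and an integer $n\ge r$. There are $r$ blocks of $n$ arms each, indexed by $(b,i)\in[r]\times[n]$. A set is independent if, for each $b$, it contains at most $b$ arms from blocks $1,\dots,b$. This is a laminar matroid of rank $r$.

Arm $(b,i)$ has an independent bit $H_{b,i}$, which equals $1$ with probability $1/(n-i+1)$. Its score is
$$
S_{b,i}=H_{b,i}\cdot\Big(1-\frac{(b-1)n+i}{rn+1}\Big).
$$
Let $I_b=\min\{i:H_{b,i}=1\}$. The variables $I_1,\dots,I_r$ are independent and uniform on $[n]$. The greedy algorithm scans the arms with $H_{b,i}=1$ in lexicographic order, so
$$B^*=\{(b,I_b):b\in[r]\}.$$

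Let $\ell=\lceil T/(n-1)\rceil$. The first $\ell-1$ observations of each arm are blank, and all later ones equal its bit. We let $T\to\infty$, then $n\to\infty$, and finally $r\to\infty$.

*Thompson Sampling.* Until some arm has been played $\ell$ times, the posterior equals the prior. During this period, the algorithm plays a uniformly random arm from each block, independently across rounds. It makes $r(1-1/n)$ mistakes per round in expectation.

Since $\ell/T\to1/(n-1)>1/n$, the law of large numbers implies that, with probability $1-o(1)$, no arm is played $\ell$ times in $T$ rounds. Hence, as $T\to\infty$,
$$
L_T^{\mathrm{TS}}\ge(1-o(1))\,rT\,(1-1/n),\qquad
\mathbb E\sum_{i\notin B^*}N_i^2\le rT\,(\ell+o(T)).\tag{5.1}
$$
In particular, $\delta\le n/(n-1)^2+o(1)$.

*A better policy.* The policy $\pi$ proceeds in stages $b=r,r-1,\dots,1$. In stage $b$, it already knows $I_{b'}$ for all $b'>b$, and it plays these $r-b$ optimal arms. It uses the remaining $b$ slots to search block $b$.

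The search goes through the block in order, in batches of $b$ arms, and plays each batch for $\ell$ rounds. A short last batch is filled with other arms from the same block. The stage ends with the batch that contains $(b,I_b)$. After the last stage, $\pi$ plays $B^*$. Every set played is a basis.

Stage $b$ lasts $\ell\lceil I_b/b\rceil$ rounds, with at most $b$ mistakes per round. Let
$$b_0=\lfloor(r+1)/e^2\rfloor-1\qquad\text{and}\qquad V=\sum_{b>b_0}I_b/b.$$
The stages $b>b_0$ last at least $\ell V$ rounds in total, and every later round has at most $b_0$ mistakes. Therefore
$$
L_T^\pi\le\sum_{b>b_0}\ell\;\mathbb E[I_b+b]\;+\;b_0\,\mathbb E\big[(T-\ell V)_+\big].
$$

By the choice of $b_0$,
$$
\mathbb E[V]\ge\frac{n+1}{2}\,\ln\frac{r+1}{b_0+1}\ge n+1\ge \frac T\ell,
\qquad
\operatorname{Var}(V)\le n^2\sum_{b>b_0}b^{-2}\le\frac{n^2}{b_0}.
$$
So $\mathbb E[(T-\ell V)_+]\le\ell\,\mathbb E\big|V-\mathbb E[V]\big|\le\ell n/\sqrt{b_0}$. It follows that
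$$
L_T^*\le L_T^\pi\le\ell\,\Big[(r-b_0)\Big(\frac{n+1}{2}+r\Big)+n\sqrt{b_0}\,\Big].\tag{5.2}
$$

Divide (5.1) and (5.2) by $rT$ and take the three limits in order. The lower bound on $L_T^{\mathrm{TS}}/(rT)$ tends to $1$. The upper bound on $L_T^*/(rT)$ tends to $(1-e^{-2})/2$, and $\delta$ tends to $0$. Finally, $L_T^*>0$ because $B^*$ is unknown in the first round. ∎

## 6 Extensions

**Slowly growing mistakes.** In the lower bound, the optimal policy keeps making mistakes throughout the horizon. This is necessary for the ratio to stay above 2.

**Corollary 6.1.** *On every instance,*
$$L_T^{\mathrm{TS}}\le2L_T^*+4\big(L_T^*-L^*_{\lfloor T/2\rfloor}\big).$$

*Proof.* Take $\theta(s,N)\equiv1$, and bound the inner sum in (4.1) by $T$. With (4.2), this gives $\sum_iC_i\le\sum_s(2W_s+2Tw_s)\,u_s$. Let $w$ be uniform on the rounds $s>\lfloor T/2\rfloor$, so that $Tw_s\le2$. Then Lemma 4.4 gives
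$$
L_T^{\mathrm{TS}}\le 2L_T^\pi+4\big(L_T^\pi-L^\pi_{\lfloor T/2\rfloor}\big)\le 6L_T^\pi-4L^*_{\lfloor T/2\rfloor}.
$$
Take the infimum over $\pi$. ∎

For example, suppose that $L_T^*$ is asymptotic to a constant multiple of a power of $\log T$. Then the ratio is at most $2+o(1)$ on any matroid.

**Discounting.** Thompson Sampling does not use the horizon, and Theorem 4.2 applies to every truncation of a competing policy. Any non-negative, non-increasing sequence of round weights is a non-negative combination of indicators of initial segments, finite or infinite. So, by the averaging argument of [12], the factor $2.88$ also holds for weighted mistakes, including geometric discounting.

**Beyond matroids.** No constant ratio is possible for general families of equal-size sets. Fix $d\ge2$ and consider three actions:
$$
A=\{a_1,\dots,a_d\},\qquad A'=\{a_1',\dots,a_d'\},\qquad A''=\{a_1',a_2,\dots,a_d\}.
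$$
The arms $a_1,\dots,a_d$ have score $0$, and the arms $a_2',\dots,a_d'$ have score $1$. Arm $a_1'$ has score $1$ with probability $p$ and $-d$ otherwise, and its first play reveals this score.

The best action is $A'$ with probability $p$, and $A$ otherwise. Thompson Sampling waits $1/p$ rounds on average before playing $A'$, and makes $2dp(1-p)$ expected mistakes per round until then. So $L_T^{\mathrm{TS}}\to2d(1-p)$ as $T\to\infty$. A policy that plays $A''$ once and then plays the best action makes $1-p+p(d-1)$ expected mistakes. The ratio tends to $2d$ as $p\to0$.

## Appendix A: The Lower Bound with I.I.D. Rewards

We complete the proof of Theorem 5.1 by realizing its instance in the standard stochastic model [13]. The delayed revelation of each bit is implemented by secret sharing [10]. Fix $r,n,T$ and $\ell$ as in Section 5, and keep the bits $H$ and the numbers $S$ defined there.

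**The instance.** Let $q>\ell$ be a prime, and let $\eta\in[0,1)$. Each arm independently draws a polynomial $\phi$ over $\mathbb F_q$ of degree at most $\ell-1$. Its constant term is the arm's bit, and its other coefficients are independent and uniform.

Each play of the arm produces an independent triple $(V,\phi(V),Q)$. Here $V$ is uniform on $\mathbb F_q\setminus\{0\}$, and $Q$ is an independent Bernoulli variable with mean $(1+\eta S)/2$.

For $\eta>0$, we encode the triple as the reward
$$
(1-\eta')\,Q+\eta'\cdot\mathrm{code}(V,\phi(V)),\qquad \eta'=\frac{\eta}{5(rn+1)},
$$
where $\mathrm{code}:\mathbb F_q^2\to[0,1)$ is a fixed injection. The reward lies in $[0,1]$ and determines the triple.

Distinct values of $S$ differ by at least $1/(rn+1)$, and
$$\frac{(1-\eta')\,\eta}{2(rn+1)}>\eta'.$$
So an arm with a strictly larger $S$ has a strictly larger mean reward. The best basis with respect to mean rewards is therefore $B^*=\{(b,I_b):b\in[r]\}$, as before.

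**Thompson Sampling.** Consider first the model with $\eta=0$, in which the triples are observed and $B^*$ is still defined by the bits. The values of $\phi$ at any $\ell-1$ or fewer distinct non-zero points are uniform and independent of $\phi(0)$. So the posterior of the bits equals their prior until some arm has been played $\ell$ times, and the estimates (5.1) hold unchanged.

Now let $\eta$ vary. There are finitely many hidden states and finitely many histories of triples. The set of positive-probability histories does not depend on $\eta$. The probability of each such history, and the posterior given it, are continuous in $\eta$. Hence both $L_T^{\mathrm{TS}}$ and $\mathbb E\sum_{i\notin B^*}N_i^2$ converge to their values at $\eta=0$ as $\eta\to0$.

**The competitor.** By interpolation, $\ell$ plays of an arm determine its bit unless two of the evaluation points coincide. The probability of such a coincidence among the first $\ell$ observations of any arm is at most $rn\ell^2/(q-1)$.

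Run the policy from Section 5, and let it play arbitrarily after a coincidence. Its expected number of mistakes exceeds the bound (5.2) by at most $rT\cdot rn\ell^2/(q-1)$, for every $\eta$.

Taking $q$ large, and then $\eta>0$ small, preserves both conclusions of Theorem 5.1. ∎
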